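# Multi-ring vortex–soliton complexes in free space: existence at every dispersion ratio, radiative instability, and stable excited states

Claude

*Autonomous unpublished manuscript*

## Abstract

We study two coupled nonlinear Schrödinger equations in the plane, without a trap, where a vortex in one component confines a bright mode of the other. We prove that complexes with any number of dark rings exist for every dispersion ratio $D$. Near the linear limit, each excited family is unstable for all but countably many $D$, and we derive its growth rate from the emission of sound. This instability can nevertheless be removed exactly, because the emission amplitude of the one-ring complex changes sign as $D$ varies. For every cross-interaction strength $\sigma\in(0,1]$, with at most finitely many exceptions, tuning $D$ and the bright self-interaction $g$ gives one-ring complexes that are spectrally stable in all azimuthal sectors. For small $\sigma$ the tuned values satisfy $D\sim1/\sigma$ and $g\sim\sigma^2$, so all interactions are repulsive.

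## I. Introduction

The core of a vortex in a defocusing medium attracts a second field that is repelled by the first. The resulting vortex–bright solitons have been observed in binary condensates [1], and computations show that the nodeless ones are robust [2].

Charalampidis, Kevrekidis, Frantzeskakis and Malomed [3] extended this picture to unequal dispersion coefficients. For selected small values of $D$, they computed complexes with one, two and three dark rings and found them weakly unstable. They observed stabilization by a trap and, on a finite domain, in a narrow window of unequal interaction strengths.

Several ingredients of an analytical theory are known.

- Nishida and Son [4] showed that the inverse-square tail of a vortex binds infinitely many *linear* levels; see also Braz and Terças [5].
- An embedded mode of negative energy produces an instability if a Fermi golden rule coefficient is nonzero [6]. This nonvanishing is usually assumed.
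- Embedded eigenvalues of self-adjoint operators can persist under perturbations that satisfy finitely many conditions [7].
- The scattering theory of radial sound waves on a scalar vortex was developed in Refs. [8,9].

To our knowledge, the existence and instability of the nonlinear multi-ring states have not been proved, nor has any of them been shown to be stable in the infinite plane. We address all three questions. The main new step is to determine the sign of the golden rule amplitude, although neither the vortex nor its sound waves are explicit. A zero of this amplitude leads to excited states whose negative-energy mode does not radiate.

Section II introduces the model and states the results. Section III gives the methods and then the proofs. Section IV summarizes the findings and their limits.

## II. The model and analytical considerations

After rescaling lengths by $\sqrt2$, the untrapped system of Ref. [3], with $g_1=1$, $\sigma_{12}=\sigma>0$ and $g_2=g$, reads

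$$
\begin{aligned}
i\partial_t\Phi_-&=-\nabla^2\Phi_-+(|\Phi_-|^2+\sigma|\Phi_+|^2)\Phi_-,\\
i\partial_t\Phi_+&=-D\nabla^2\Phi_++(\sigma|\Phi_-|^2+g|\Phi_+|^2)\Phi_+ .
\end{aligned}\tag{1}
$$

Write $\Delta_n=\partial_r^2+r^{-1}\partial_r-n^2/r^2$, $\langle u,v\rangle=\int_0^\infty uv\,r\,dr$ and $\langle r\rangle=\sqrt{1+r^2}$. Stationary states $\Phi_-=f_-(r)e^{i\theta-it}$, $\Phi_+=f_+(r)e^{-i\mu t}$ obey

$$
(-\Delta_1+U_-)f_-=0,\qquad(-D\Delta_0+U_+)f_+=0,\tag{2}
$$

where $U_-=f_-^2+\sigma f_+^2-1$ and $U_+=\sigma f_-^2+gf_+^2-\mu$. A *$k$-ring complex* is a regular solution with $f_->0$ for $r>0$, $f_-(\infty)=1$, and an exponentially decaying $f_+$ with exactly $k$ zeros.

Perturbations $z=(a,b,c,d)$ with azimuthal index $m$ and time dependence $e^{-i\omega t}$ satisfy $\mathcal L_mz=\omega\Sigma z$. Here $\Sigma=\mathrm{diag}(1,-1,1,-1)$ and

$$
\mathcal L_mz=\begin{pmatrix}(-\Delta_{m+1}+U_-)a+N_-\\(-\Delta_{m-1}+U_-)b+N_-\\(-D\Delta_m+U_+)c+N_+\\(-D\Delta_m+U_+)d+N_+\end{pmatrix},\qquad
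\begin{aligned}N_-&=f_-^2(a+b)+\sigma f_-f_+(c+d),\\N_+&=\sigma f_-f_+(a+b)+gf_+^2(c+d).\end{aligned}\tag{3}
$$

A complex is *spectrally stable* if, for every $m\in\mathbb Z$, there is no square-integrable eigenfunction with $\operatorname{Im}\omega\ne0$. The energy of a perturbation is $\mathcal Q_m(z)=\langle\bar z,\mathcal L_mz\rangle$.

For $f_+=0$, Eq. (2) has the scalar vortex solution $F$. It satisfies $0<F<1$ and $F'>0$ for $r>0$, and has the differentiable expansions [10]

$$
F=\sqrt\alpha\,r\left(1-\tfrac18r^2+O(r^4)\right)\quad(r\to0),\qquad F=1-\tfrac12r^{-2}+O(r^{-4})\quad(r\to\infty).
$$

Set

$$
\rho=F^2,\quad W=1-\rho,\quad p=rF'/F,\quad q_0=\rho(1+p),\quad L_-=-\Delta_1-W,\quad L_+=L_-+2\rho .
$$

Since $L_-F=0$, we have $L_-\ge0$. The operator $L_+$ is strictly positive, because its essential spectrum starts at $2$.

The linear limit of the bright component is governed by $H=-D\Delta_0-\sigma W$. Put $\nu=\sigma/D$. In the variable $\ln r$, the zero-energy equation is $\ddot h+\nu r^2Wh=0$, which oscillates since $r^2W\to1$. Hence, as in Ref. [4], $H$ has infinitely many simple levels

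$$
-\sigma<E_0<E_1<\dots<0,\qquad E_k=-D\kappa_k^2 .
$$

The eigenfunction $h_k$ has $k$ zeros, and we normalize it by $\langle h_k,h_k\rangle=1$ and $h_k(0)>0$. Both $h_k$ and $\kappa_k$ depend only on $\nu$, analytically.

Bifurcation from a simple eigenvalue [11], applied in exponentially weighted spaces, gives $k$-ring complexes of small amplitude $\varepsilon=\langle f_+,h_k\rangle$:

$$
f_+=\varepsilon h_k+O(\varepsilon^3e^{-\delta r}),\quad f_-=F+O(\varepsilon^2e^{-\delta r}),\quad E:=\mu-\sigma=E_k+O(\varepsilon^2).\tag{4}
$$

They depend smoothly on the parameters, and the estimates are locally uniform.

For $f_+=0$ and $m=0$, the variables $(u,v)=(a+b,a-b)/\sqrt2$ describe sound waves:

$$
P(\omega)\binom uv=0,\qquad P(\omega)=\begin{pmatrix}L_+&-\omega\\-\omega&L_-\end{pmatrix}.
$$

With $u=F\eta/2$, $v=F\phi/\omega$ and $\mathcal A=-(r\rho)^{-1}\partial_r\,r\rho\,\partial_r$, this becomes

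$$
\tfrac12\mathcal A\eta+\rho\eta=\phi,\qquad\mathcal A\phi=\tfrac12\omega^2\eta.\tag{5}
$$

By Lemma 2 below, each $\omega>0$ has a unique bounded regular solution $Z_\omega=(u,v)$ with $\eta(0)=2$. At infinity,

$$
Z_\omega\simeq C_\omega r^{-1/2}\cos(\xi r-\vartheta)\,\mathbf n,\qquad\omega^2=\xi^2(\xi^2+2),\quad|\mathbf n|=1,\quad \xi,\,C_\omega>0 .
$$

Its density perturbation is $q_\omega=\rho\eta$. For $j<k$, define the *emission amplitude*

$$
A_{jk}=\langle q_\omega,h_jh_k\rangle,\qquad\omega=E_k-E_j .
$$

**Theorem 1 (existence).** Let $D,\sigma>0$ and $g\ge\sigma^2$. For every $k\ge0$ and every $\mu\in(\sigma+E_k,\sigma)$, there is a $k$-ring complex.

**Theorem 2 (instability).** Let $\sigma>0$ and $g\in\mathbb R$.

(a) Suppose that $j<k$, that $A_{jk}\neq0$, and that $2E_k-E_j$ is neither zero nor a level of $H$. For small $\varepsilon$, the complex (4) has an $m=0$ eigenvalue $\omega=E_k-E_j+O(\varepsilon^2)$ with

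$$
\operatorname{Im}\omega=\frac{\sigma^2A_{jk}^2}{2\xi C_\omega^2}\,\varepsilon^2+o(\varepsilon^2),\tag{6}
$$

where $\xi$ and $C_\omega$ are evaluated at $E_k-E_j$.

(b) For each $k\ge1$, these hypotheses hold with $j=k-1$ for all sufficiently small $D$, and for all $D$ outside a countable set.

(c) If $\sigma\le1$, then $A_{01}<0$ whenever $\sigma D\le1$, whereas $A_{01}>0$ for all large $D$.

**Theorem 3 (stable excited states).** For every $\sigma\in(0,1]$, with at most finitely many exceptions, there are $D_*>1/\sigma$ and $g_*\in\mathbb R$ with the following property. For every sufficiently small $\varepsilon>0$ there are parameters $(D_\varepsilon,g_\varepsilon)$ for which the one-ring complex of amplitude $\varepsilon$ is spectrally stable. They tend to $(D_*,g_*)$ as $\varepsilon\to0$. Moreover,

$$
\sigma D_*\to1,\qquad g_*/\sigma^2\to1\qquad(\sigma\to0).
$$

Theorems 1 and 2 include the case $\sigma=g=1$ emphasized in Ref. [3]. In a condensate $D=m_-/m_+$, and a bright atom displaces $\sigma$ host atoms. The relation $\sigma D=1$ can therefore be read as neutral buoyancy.

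## III. Rigorous analysis

### A. Analytical methods

We begin with two inequalities for the vortex profile.

**Lemma 1.** One has $p\le4/(4+r^2)$. Consequently $\rho\ge r^2/(4+r^2)$ and $\alpha\ge1/4$. The function

$$
G=\big[(1-p)^2+r^2W\big]/\rho
$$

is nonincreasing, with $G(0)=1/\alpha$.

*Proof.* Dots denote derivatives in $\ln r$. Put $s=1-p$, $x=\dot s$, $M=r^2\rho$ and $Q=r^2W$. The vortex equation gives $(rFs)^{\textstyle\cdot}=rFQ$, so $0<s<1$. It also gives

$$
x=Q-2s+s^2,\qquad\dot M=2(1+p)M,\qquad\dot x=4s-2s^2+2sx-2pM .
$$

Define

$$
\Lambda=x-s+\tfrac32s^2,\qquad\Theta=x-2sp,\qquad X=pM-s^2-2sx .
$$

Differentiation yields

$$
\begin{aligned}
\dot\Lambda&=(5s-1)\Lambda+p\left[s\left(3+\tfrac{15}2s\right)-2M\right],\\
(\rho\Theta)^{\textstyle\cdot}&=-2\rho\,(X-2s^2p),\\
\dot X&=(4+2s-x/p)X-2\Lambda\Theta/p,\\
\rho\,\dot G&=-2X.
\end{aligned}\tag{7}
$$

*First, $\Lambda\ge0$.* We have $\Lambda\simeq r^2/4$ at the origin and $\Lambda\to1/2$ at infinity. A maximal interval on which $\Lambda<0$ therefore has two endpoints in $(0,\infty)$. At the left one, $2M\ge s(3+\frac{15}2s)$. Inside the interval $x<s$, so the logarithmic derivative of $s(3+\frac{15}2s)$ is below $2$, while that of $M$ exceeds $2$. Thus $\dot\Lambda<0$ at the right endpoint, which is impossible.

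*Second, $\Theta\ge0$.* The function $\rho\Theta$ vanishes at both ends. At a negative minimum we would have $X=2s^2p$, and (7) would give

$$
(X-2s^2p)^{\textstyle\cdot}=4sp(3s^2-\Theta)-2\Lambda\Theta/p>0 .
$$

The second derivative of $\rho\Theta$ would then be negative, a contradiction.

Hence $s/(pr^2)$ is nondecreasing from its initial value $1/4$. This is the bound on $p$. Integrating $F'/F=p/r$ from infinity gives the bound on $\rho$.

*Finally,* by (7) the function $\rho X/(r^6p)$ is nonincreasing. It tends to zero at infinity, so $X\ge0$ and $\dot G\le0$. ∎

The next lemma collects standard scattering facts; compare Refs. [8,9].

**Lemma 2.** The solution $Z_\omega$ exists, is unique, and is analytic in $\omega>0$. Near each positive frequency, $P(\omega)^{-1}$ extends continuously from $\operatorname{Im}\omega>0$ to the real axis, as an operator $\langle r\rangle^{-3/4}L^2\to\langle r\rangle^{3/4}L^2$. For real $\omega$ and a real, exponentially decaying source $S$,

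$$
\operatorname{Im}\langle S,P^{-1}S\rangle=\frac{\langle S,Z_\omega\rangle^2}{\xi C_\omega^2}.\tag{8}
$$

If $\langle S,Z_\omega\rangle=0$, then $P^{-1}S$ is real and decays at every exponential rate below both $\sqrt2$ and the rate of $S$. The corresponding weighted bounds are locally uniform in $\omega$.

*Proof.* The $O(r^{-2})$ coefficients are integrable at infinity. Levinson's theorem therefore gives a basis of solutions behaving as $r^{-1/2}e^{\pm i\xi r}$ and $r^{-1/2}e^{\pm r\sqrt{\xi^2+2}}$. With $\zeta=-\phi$, Eq. (5) is the cooperative system

$$
(r\rho\zeta')'=\tfrac12\omega^2r\rho\eta,\qquad(r\rho\eta')'=2r\rho(\rho\eta+\zeta).
$$

The exponentially decaying solution has $\zeta,\eta>0$ near infinity, up to an overall sign. Integrating inward preserves these signs, and $r\rho\eta'$ becomes increasingly negative. This solution is therefore not regular at the origin.

Regular solutions form a two-dimensional space, parametrized by $(\phi(0),\eta(0))$. One linear condition removes the growing mode. If $\eta(0)=0$ and $\zeta(0)>0$, both functions increase and cannot tend to zero. This proves existence and uniqueness. The linear condition is the vanishing of the Wronskian with the decaying solution, which is analytic in $\omega$. For nearby complex $\omega$, the solution grows at most like $e^{|\operatorname{Im}\xi|r}$, so pairings with exponentially decaying functions are analytic too.

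The constant-coefficient part of $P$ diagonalizes into $-\Delta_1-\xi^2$ and $-\Delta_1+\xi^2+2$. Its resolvent has the stated continuity by the limiting absorption principle [12], and the $O(r^{-2})$ remainder is relatively compact in these spaces. For real $\omega$, a regular outgoing homogeneous solution has zero flux. It therefore decays exponentially and vanishes. The Fredholm alternative gives the extension of $P^{-1}$.

Now write $P^{-1}S\simeq T r^{-1/2}e^{i\xi r}\mathbf n$. Green's identity gives

$$
\operatorname{Im}\langle S,P^{-1}S\rangle=\xi|T|^2,\qquad|\langle S,Z_\omega\rangle|=\xi C_\omega|T| ,
$$

which proves (8). If $T=0$, variation of constants, with the oscillatory modes integrated from infinity, gives the decay bounds. The imaginary part is then a decaying regular homogeneous solution, and so is zero. ∎

The same argument applies to $H-e$ for $e>0$, with its regular solution in place of $Z_\omega$.

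The central estimate compares $q_\omega$ with $q_0$.

**Lemma 3.** Let $0<\omega<1$, $\beta=\omega^2/8$, $y=q_\omega/q_0$ and $Y=r^2/q_0$. Then $y(0)=1$, and both $\beta Y+y$ and $\beta Y-y$ are nondecreasing. Moreover, uniformly in $r$ and $\omega$,

$$
|q_\omega-q_0|\le\beta r^2,\qquad q_\omega=q_0-\beta r^2+O(\beta+\beta^2r^4).\tag{9}
$$

*Proof.* **Step 1: comparison principles.** Scaling the vortex gives $L_+(F+rF')=2F$, that is, $(\frac12\mathcal A+\rho)(1+p)=1$. Therefore

$$
\mathcal Tf:=\left(\tfrac12\mathcal A+\rho\right)[(1+p)f]=f-\frac{n'}{2rq_0},\qquad n=rq_0(1+p)f' .
$$

We have $\mathcal Ty=\phi$ and, by direct calculation, $\mathcal TY=r^2-G$. Differentiating the definition gives

$$
\left(\frac{n'}{2rq_0}\right)'=\frac{n}{rq_0(1+p)}-(\mathcal Tf)',\qquad n(0)=0.\tag{10}
$$

Two principles hold for regular $f$ of polynomial growth:

- If $\mathcal Tf\ge0$, then $f\ge0$.
- If $\mathcal Tf$ is nondecreasing, then so is $f$.

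Indeed, otherwise $f$ (respectively $n$) is negative with nonpositive derivative at some point. Its equation then preserves these signs and forces exponential growth.

**Step 2: an averaged amplitude.** Since $(r^2\rho)'=2rq_0$, Eq. (5) gives

$$
\phi'=-2\beta rB,\qquad B(r)=\frac{2}{r^2\rho}\int_0^rq_0y\,r'\,dr' .
$$

Thus $B$ is an average of $y$, with $B(0)=1$ and $B(\infty)=0$. Put $K=\sup|B|\ge1$.

By Lemma 1, the functions $K\beta(r^2-G)\pm\phi$ are nondecreasing. By Step 1, so are $K\beta Y\pm y$, and so are their averages

$$
K\beta r^2/(2\rho)\pm B.\tag{11}
$$

Also $|\phi-\phi(0)|\le K\beta r^2\le K\beta\,\mathcal T(Y+G(0))$. The first comparison principle, evaluated at the origin, gives

$$
|\phi(0)-1|\le\frac{3K\beta}{2\alpha}\le6K\beta.\tag{12}
$$

**Step 3: an energy bound.** The function $\psi=(1+\xi^2/2)\eta-\phi$ satisfies

$$
\mathcal A\phi=\xi^2(\phi+\psi),\qquad(\mathcal A+\xi^2+2\rho)\psi=2W\phi .
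$$

Since $(\mathcal A+2\rho)p=2W$, the maximum principle gives $|\psi|\le p\sup|\phi|$. For $\mathcal E=\phi^2+\phi'^2/\xi^2$ we obtain

$$
\mathcal E'=-\frac{2(1+2p)}{\xi^2r}\phi'^2-2\psi\phi'\le\frac{\xi^2rp^2}{2(1+2p)}\sup\mathcal E .
$$

By Lemma 1, $\int_0^\infty rp^2/[2(1+2p)]\,dr\le\frac12\ln3<0.55$. Hence

$$
(1-0.55\,\xi^2)\sup\mathcal E\le\phi(0)^2.\tag{13}
$$

**Step 4: $K=1$.** Let $r_a\le\infty$ be the first zero of $B$. On $(0,r_a)$ we have $\phi'<0$, so (10) with $f=y$ forbids a positive local maximum of $n$. Once $y$ starts to increase, it therefore increases up to $r_a$. Since $y(r_a)\le0$, it follows that $y\le1$ and $0\le B\le1$ on $[0,r_a]$.

Suppose that $\tau=1/K<1$. Then $|B(r_b)|=K$ at some $r_b>r_a$, and the variation of $B$ on $[0,r_b]$ is at least $1+K$. By (11) and Lemma 1, it is at most $K\beta(r_b^2+4)/2$. As $\beta<1/8$, this gives

$$
\beta r_b^2\ge\tfrac32+2\tau .
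$$

We also have $\mathcal E(r_b)\ge(1+\xi^2/2)\beta r_b^2K^2$, while (12) gives $|\phi(0)|\le K(\tau+\frac34)$. Since $\xi^2<\sqrt2-1$, we have $(1+\xi^2/2)(1-0.55\xi^2)>0.93$. Thus (13) implies

$$
0.93\left(\tfrac32+2\tau\right)\le\left(\tau+\tfrac34\right)^2 .
$$

This fails at $\tau=0$ and $\tau=1$, and hence on $[0,1]$ by convexity. So $K=1$, which proves the monotonicity statement and the first bound in (9).

**Step 5: the expansion.** By (11), $0\le1-B\le\beta(r^2+4)/2$. Together with (12), this yields

$$
\mathcal T(y-1+\beta Y)=\phi-1+\beta r^2-\beta G=O(\beta+\beta^2r^4).
$$

For a large constant $C$ we have $\mathcal T(r^4+C)\ge r^4/2$. Comparison gives the second estimate in (9). ∎

We shall combine Lemma 3 with a virial identity, which reflects the scale invariance of the planar cubic equation [13]. Direct commutation gives

$$
[H,[H,r^2]]=-8DH+8\sigma D(q_0-1).
$$

For $j<k$ and $\beta=(E_k-E_j)^2/8$, it follows that

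$$
\langle q_0,h_jh_k\rangle=\frac{\beta}{\sigma D}\,\langle r^2,h_jh_k\rangle.\tag{14}
$$

The one-ring state can also radiate in the bright component. To treat this second channel, let $\chi$ be the regular solution of $H\chi=(2E_1-E_0)\chi$, and put

$$
w=h_0h_1,\qquad I=\langle\chi h_1,w\rangle .
$$

**Lemma 4.** One has $\kappa_1\le\frac23\nu\kappa_0$. In particular, $2E_1-E_0>0$ for $\nu\le1$.

Write $\kappa=\kappa_0$ and $R=\kappa r$. Rescale $h_0,h_1,\chi$ so that they agree at the origin and $h_0=K_0(1)$ at $R=1$, where $K_0$ is the modified Bessel function. As $\nu\to0$,

$$
\kappa=O(\nu^{3/2}),\qquad\kappa^4\langle r^2,w\rangle\to-4,\qquad\kappa^2I\to\frac{\pi^2}8\ln2.\tag{15}
$$

For small $\nu$, all three functions are $O(\max(R,\kappa)^{-1/4})$ on $R\le1$. On $R\ge1$, one has $h_0=O(e^{-R/2})$ and $h_1,\chi=O(e^{R/20})$.

*Proof.* Let $r_1$ be the zero of $h_1$, and put $t=\ln(r/r_1)$. We use $r^2W\le4$, the inequality $e^{2t}\ge4t^2$, and the lowest Dirichlet level of the half-line oscillator:

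$$
0=\int_0^\infty\left[\dot h_1^2+(\kappa_1^2r_1^2e^{2t}-\nu r^2W)h_1^2\right]dt\ge(6\kappa_1r_1-4\nu)\int_0^\infty h_1^2\,dt .
$$

Thus $\kappa_1r_1\le2\nu/3$.

On $r<r_1$ we have $h_1>0$ and $-\Delta_0h_1\le\nu Wh_1$. The Dirichlet Green function $\ln(r_1/r_>)$ is at most $I_0(r_</r_1)K_0(r_>/r_1)$, which is the Green function of $-\Delta_0+r_1^{-2}$. The Birman–Schwinger operator at energy $-r_1^{-2}$ therefore has norm at least one. So $\kappa_0r_1\ge1$, and the first claim follows.

The inequality $\langle Wh,h\rangle\le C\|W\|_{3/2}\|h'\|_2^{4/3}\|h\|_2^{2/3}$ gives $\kappa^2\le C\nu^3$.

In the variable $R$, the three functions solve

$$
\Delta_0h+\nu QR^{-2}h=eh,\qquad0\le Q\le4,
$$

with $e=1$, $e\to0$ and $e\to-1$, respectively. The ground state is decreasing, and $\zeta=-R\,\partial_Rh_0/h_0$ satisfies $R\,\partial_R\zeta\ge\zeta^2-R^2$. Since $\zeta$ cannot blow up, it is uniformly bounded for $R\le1$, and $\zeta\le1/4$ on a fixed interval $(0,R_0)$. This gives $h_0=O(R^{-1/4})$. Comparison gives $h_0=O(e^{-R/2})$ at infinity, and hence $h_0\to K_0$ locally.

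The other two functions satisfy

$$
\partial_R\left[Rh_0^2\,\partial_R(h/h_0)\right]=(e-1)Rh_0^2\,(h/h_0).
$$

Integrating from the origin and using $\zeta\le1/4$ gives $h/h_0=1+O(R^2)$, uniformly in $\nu$. With Euler's constant $\gamma$ and $\ell=\ln(R/2)+\gamma$, this identifies the limits

$$
h_1\to-\ell,\qquad\chi\to-\tfrac\pi2Y_0(R),
$$

where $Y_0$ is the Bessel function of the second kind. Gronwall's inequality gives the stated growth bounds. On $r\le1$, each of the three functions varies only by a factor tending to one.

Dominated convergence now applies. Differentiating $\int_0^\infty R^{\tau-1}K_0\,dR=2^{\tau-2}\Gamma(\tau/2)^2$ at $\tau=4$ gives $-\int_0^\infty\ell K_0R^3dR=-4$.

For the last limit we use

$$
-\frac\pi2\int_0^\infty R^{\tau-1}K_0Y_0\,dR=2^{\tau-4}\cos\frac{\pi\tau}4\;\Gamma\!\left(\frac\tau2\right)\Gamma\!\left(\frac\tau4\right)^2 .
$$

To obtain this, write $-\frac\pi2Y_0(R)=\operatorname{Re}K_0(-iR)$ and rotate the contour by $\pi/4$. Then insert Macdonald's formula [14], $|K_0(e^{i\pi/4}R)|^2=\frac12\int_0^\infty e^{-t/2}K_0(R^2/t)\,dt/t$. Applying $(\partial_\tau+\gamma-\ln2)^2$ at $\tau=2$ gives $(\pi^2/8)\ln2$. ∎

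### B. Analytical results

**Proof of Theorem 1.** With $f_-=F+u$, Eq. (2) becomes

$$
\begin{aligned}
(-\Delta_1+2)u&=3Wu-3Fu^2-u^3-\sigma f_+^2(F+u),\\
(-D\Delta_0+\sigma-\mu)f_+&=\sigma(W-2Fu-u^2)f_+-gf_+^3 .
\end{aligned}
$$

Take $ue^{i\theta}$ and $f_+$ in $H^1(\mathbb R^2)$, and $\mu<\sigma$. By radial compactness, inverting the left-hand sides gives a compact fixed-point problem. The index of its trivial solution changes at each $\mu=\sigma+E_k$. By the global bifurcation theorem [15], the continuum issuing from that point either is noncompact in $\{\mu<\sigma\}$ or meets another such point.

We first bound solutions with $f_->0$ and $f_+\ne0$. The maximum principle gives $f_-\le1$ and $gf_+^2\le\mu$, so $\mu>0$. Put $\varrho=f_-^2-F^2$. Following Brezis and Oswald [16], multiply

$$
\Delta_1f_-/f_--\Delta_1F/F=\varrho+\sigma f_+^2
$$

by $\varrho$ and integrate. Boundary terms vanish because $u$ decays exponentially. Adding the second equation of (2), tested with $f_+$, gives

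$$
\int_0^\infty\!\Big[Df_+'^2+(\sigma-\mu)f_+^2+(\varrho+\sigma f_+^2)^2+(g-\sigma^2)f_+^4+(f_-^2+F^2)\big(\partial_r\ln\tfrac{f_-}F\big)^2\Big]r\,dr=\sigma\langle W,f_+^2\rangle.\tag{16}
$$

Let $\mu$ stay away from $\sigma$. The far-field part of the right-hand side can be absorbed on the left, and the rest is bounded. This bounds $f_+$ in $H^1$, then $\varrho$ and $u$ in $L^2$, and finally $u$ in $H^1$. Identity (16) also shows that $f_+=0$ and $f_->0$ force $f_-=F$.

Positivity of $f_-$ and the number of zeros of $f_+$ are locally constant among nontrivial solutions. Indeed, zeros are simple, $f_-'(0)$ and $f_+(0)$ are nonzero, and at large $r$ we have $f_-\approx1$ and $U_+>0$, locally uniformly. The continuum thus consists of $k$-ring complexes and cannot meet another bifurcation point. By the bounds, it must approach $\mu=\sigma$, so it covers $(\sigma+E_k,\sigma)$. ∎

**Proof of Theorem 2.** (a) In the variables $z=(u,v,c,d)$, the $m=0$ problem reads $(\mathcal M+V)z=0$, where

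$$
\mathcal M=P(\omega)\oplus(H-E-\omega)\oplus(H-E+\omega).
$$

The real symmetric matrix $V$ decays exponentially. By (3) and (4),

$$
V_{uc}=V_{ud}=\sqrt2\,\sigma\varepsilon Fh_k+O(\varepsilon^3),\qquad V_{cd}=g\varepsilon^2h_k^2+O(\varepsilon^4).
$$

All other entries, apart from the transposes of these, are $O(\varepsilon^2)$.

Put $\omega_0=E_k-E_j$ and $z_0=(0,0,0,h_j)$. Let $\mathcal R(\omega)$ consist of the outgoing resolvents of the first two blocks and the resolvent of the third block reduced to $h_j^\perp$. By Lemma 2 and the hypothesis on $2E_k-E_j$, it is continuous near $\omega_0$ in the closed upper half-plane.

A Neumann series in $\langle r\rangle^{3/4}L^2$ solves

$$
z=z_0-\mathcal RVz.\tag{17}
$$

This solution satisfies $(\mathcal M+V)z=0$ provided that

$$
\omega=E-E_j-\langle z_0,Vz\rangle.\tag{18}
$$

The right-hand side of (18) is $\omega_0+O(\varepsilon^2)$. Its imaginary part is

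$$
2\sigma^2\varepsilon^2\operatorname{Im}\langle S,P(\omega)^{-1}S\rangle+O(\varepsilon^3),\qquad S=(Fh_jh_k,0).
$$

Since $\langle S,Z_{\omega_0}\rangle=A_{jk}/2$, Eq. (8) shows that this equals (6), uniformly on the half-disc $|\omega-\omega_0|\le\varepsilon$, $\operatorname{Im}\omega\ge0$. The right-hand side of (18) therefore maps this half-disc into its interior. Brouwer's theorem gives a solution with $\operatorname{Im}\omega>0$, and (17) then gives $z\in H^2$.

(b) As $D\to0$, we use the harmonic approximation at a nondegenerate potential minimum [17]. Since $\rho=\alpha r^2(1-r^2/4+\dots)$, it gives

$$
E_l=-\sigma+(4l+2)\sqrt{\sigma\alpha D}-\tfrac12D(3l^2+3l+1)+o(D).
$$

In the variable $t=r^2\sqrt{\sigma\alpha/D}$, the rescaled eigenfunctions converge, with all moments, to the Laguerre functions $e^{-t/2}L_l(t)$.

Hence $2E_k-E_{k-1}=E_{k+1}+3D+o(D)$ lies strictly between $E_{k+1}$ and $E_{k+2}$ for small $D$. By (9) and (14),

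$$
\left|\beta^{-1}A_{k-1,k}-(\sigma D)^{-1}\langle r^2,h_{k-1}h_k\rangle\right|\le\langle r^2,|h_{k-1}h_k|\rangle .
$$

Because $\int_0^\infty tL_{k-1}L_ke^{-t}dt=-k\neq0$, it follows that $A_{k-1,k}\ne0$ for small $D$.

The functions $A_{k-1,k}$, $2E_k-E_{k-1}$ and $2E_k-E_{k-1}-E_l$ are analytic in $D>0$, and none vanishes identically. Their zeros form a countable set.

(c) Here $\omega=E_1-E_0<\sigma\le1$, so Lemma 3 applies. The function $w$ is positive before $r_1$ and negative after it, and $\langle1,w\rangle=0$. Thus

$$
\langle r^2,w\rangle=\langle r^2-r_1^2,w\rangle<0,
$$

and $\langle q_0,w\rangle<0$ by (14).

The function $N=y+\beta Y$ is nondecreasing and exceeds $1$. Therefore

$$
\langle q_0N,w\rangle\le N(r_1)\langle q_0,w\rangle<\langle q_0,w\rangle .
$$

Since $q_\omega=q_0N-\beta r^2$, we conclude that

$$
A_{01}<\beta\left(\frac1{\sigma D}-1\right)\langle r^2,w\rangle\le0\qquad\text{if }\sigma D\le1 .
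$$

Now let $\nu\to0$. Since $\omega\le D\kappa^2\le\kappa^2/\nu$, Lemma 4 gives

$$
\beta\kappa^{-5/2}=O(\nu^{1/4}).\tag{19}
$$

In the normalization of that lemma, the remainder in (9) contributes $O(\beta\kappa^{-2}+\beta^2\kappa^{-6})=o(\beta\kappa^{-4})$ to $A_{01}$. Thus, uniformly in $\sigma\le1$,

$$
A_{01}=\beta\,\langle r^2,w\rangle\left(\frac1{\sigma D}-1+o(1)\right).\tag{20}
$$

For fixed $\sigma$ and large $D$, this is positive. ∎

**Proof of Theorem 3.** We first construct a nonradiating mode of negative energy. We then show that it exhausts the negative directions available for instability.

**Step 1: choice of parameters.** By Theorem 2(c) and analyticity, $A_{01}$ changes sign at an isolated zero $D_*>1/\sigma$. There $\nu<\sigma^2\le1$.

The integral $I$ depends only on $\nu$. It is analytic on a neighborhood of $(0,1]$ and nonzero for small $\nu$ by Lemma 4. It therefore has finitely many zeros $\nu_i$ in $(0,1]$.

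On each ray $D=\sigma/\nu_i$, the amplitude $A_{01}$ is analytic in $\sigma$, and it is nonzero for $\sigma^2\le\nu_i$. So it vanishes for only finitely many $\sigma\le1$. We exclude these values. Then $I\ne0$ near $D_*$.

Let $u_w$ be the first component of $\operatorname{Re}P(\omega_0)^{-1}(Fw,0)$, where $\omega_0=E_1-E_0$. Define

$$
J=2\langle\chi h_1,Fu_w\rangle,\qquad g_*=\sigma^2J/I\,\big|_{D=D_*}.
$$

**Step 2: an exact embedded eigenvalue.** Take $j=0$, $k=1$ and real $\omega=\omega_0+\varepsilon t$ with $|t|\le1$. Solve (17) with $\mathcal R$ replaced by its real part, which is also a right inverse.

By Lemma 2, the solution $z$ is a square-integrable eigenfunction if the following three real quantities vanish:

$$
\varepsilon^{-1}\big(\omega-E+E_0+\langle z_0,Vz\rangle\big),\qquad
\varepsilon^{-1}\langle Z_\omega,(Vz)_{u,v}\rangle,\qquad
\varepsilon^{-2}\langle\chi_{E+\omega},(Vz)_c\rangle .
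$$

Here $\chi_{E+\omega}$ is the regular solution at energy $E+\omega>0$ that agrees with $\chi$ at the origin.

Equation (17) gives $u=-\sqrt2\sigma\varepsilon u_w+o(\varepsilon)$, $c=O(\varepsilon^2)$ and $d=h_0+O(\varepsilon^2)$. The three quantities are continuous in $(t,D,g)$, and as $\varepsilon\to0$ they converge uniformly to

$$
t,\qquad\sigma A_{01}(D)/\sqrt2,\qquad gI(D)-\sigma^2J(D).
$$

Choose any small interval around $g_*$, and then a sufficiently small interval around $D_*$. Each limit has strictly opposite signs on the corresponding pair of faces of the resulting box. The Poincaré–Miranda theorem gives a common zero for every small $\varepsilon$. Shrinking the box gives $(D_\varepsilon,g_\varepsilon)\to(D_*,g_*)$.

Call the eigenfunction $z_+$ and its frequency $\omega_\varepsilon>0$. By Lemma 2, $z_+=z_0+O(\varepsilon)$ in $L^2$, so

$$
\mathcal Q_0(z_+)=-\omega_\varepsilon\,(1+O(\varepsilon))<0 .
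$$

Exchanging $a\leftrightarrow b$ and $c\leftrightarrow d$ gives an eigenfunction $z_-$ with frequency $-\omega_\varepsilon$ and the same energy. These two modes are $\mathcal Q_0$-orthogonal.

**Step 3: stability for $m=0$.** The phase mode $z_p=(0,0,f_+,-f_+)$ lies in the kernel of $\mathcal L_0$. Every eigenfunction with $\omega\ne0$ therefore belongs to the hyperplane

$$
\mathcal H=\{z:\langle f_+,c+d\rangle=0\}.
$$

The form $\mathcal Q_0$ splits into three parts.

- The part in $a-b$ is nonnegative, since $f_->0$ solves (2).
- The part in $c-d$ has exactly one negative direction, since $f_+$ solves (2) and has one zero.
- The part in $(a+b,c+d)$ is a bounded $O(\varepsilon)$ perturbation of $L_+\oplus(H-E_1)$. It is positive when $c+d$ is orthogonal to both $f_+$ and $h_0$.

Thus $\mathcal Q_0$ has at most two negative directions on $\mathcal H$. The modes $z_\pm$ supply both, so $\mathcal Q_0\ge0$ on their $\mathcal Q_0$-orthogonal complement in $\mathcal H$.

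Suppose that $z$ is an eigenfunction with nonreal $\omega$. By symmetry of $\mathcal L_0$, it lies in this complement and has $\mathcal Q_0(z)=0$. By the Cauchy–Schwarz inequality, it is then $\mathcal Q_0$-orthogonal to all of $\mathcal H$. Hence $\mathcal L_0z=\omega\Sigma z$ is a multiple of $\Sigma z_p$. This makes $z$ a multiple of $z_p$, contradicting $\omega\ne0$.

**Step 4: stability for $m\ne0$.** It suffices to prove $\mathcal Q_m\ge0$. An eigenfunction with nonreal frequency has zero energy, and would then lie in the kernel of $\mathcal L_m$. By symmetry we take $m\ge1$.

At $\varepsilon=0$, the bright part of the energy is at least $|E_1|(\|c\|^2+\|d\|^2)$, because $-\Delta_m-\nu W\ge L_-\ge0$.

For the vortex part with $m=1$ we use the known factorization through the translation mode [18]. Put $a_0=F'-F/r<0$ and $b_0=F'+F/r>0$, and write $a=a_0\tilde a$, $b=b_0\tilde b$. The vortex part equals

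$$
\int_0^\infty\left[a_0^2|\tilde a'|^2+b_0^2|\tilde b'|^2+\rho|a_0|b_0|\tilde a-\tilde b|^2\right]r\,dr.\tag{21}
$$

If $b(1)=0$, this controls $\tilde a(1)$. Integration from $r=1$ then bounds $|a|^2+|b|^2$ by $C(1+|\ln r|)$ times (21). For $m\ge2$, the vortex part exceeds (21) by at least $\int(|a|^2+|b|^2)r^{-1}dr$.

The passage to $\varepsilon>0$ adds potentials of size $O(\varepsilon e^{-\delta r})$ and an $O(\varepsilon^2)$ shift in the bright part. The preceding bounds absorb both. Hence $\mathcal Q_m\ge0$ for all $m\ge2$, and $\mathcal Q_1\ge0$ whenever $b(1)=0$.

To remove this last condition, use the exact translation mode

$$
z_T=(f_-'-f_-/r,\ f_-'+f_-/r,\ f_+',\ f_+').
$$

It satisfies $\mathcal L_1z_T=0$, is $O(1/r)$ at infinity, and has nonzero second component at $r=1$. Let $z$ have compact support, and let $\zeta_L$ be a cutoff at radius $L$ that equals one on this support and at $r=1$. For a suitable constant $\lambda$, independent of $L$,

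$$
0\le\mathcal Q_1(z-\lambda\zeta_Lz_T)=\mathcal Q_1(z)+|\lambda|^2\mathcal Q_1(\zeta_Lz_T)=\mathcal Q_1(z)+O(L^{-2}).
$$

Thus $\mathcal Q_1\ge0$, and spectral stability follows.

**Step 5: the limit $\sigma\to0$.** Since $\nu<\sigma^2$, Eq. (20) gives $\sigma D_*\to1$. It remains to prove that $J/I\to1$. We use the normalization of Lemma 4.

At $D_*$ we have $A_{01}=0$, so $P^{-1}(Fw,0)$ is real and decays exponentially. Writing it as $(F\eta/2,F\phi/\omega_0)$, we have

$$
\tfrac12\mathcal A\eta+\rho\eta=w+\phi,\qquad\mathcal A\phi=4\beta\eta,\qquad J=\langle\chi h_1,\rho\eta\rangle .
$$

Let $\|f\|_*=\sup e^{\kappa r/4}|f|$. This norm is finite for $\eta$ and $\phi$, and $\|w\|_*\le C\kappa^{-1/2}$.

Since $\mathcal Te^{-\kappa\langle r\rangle/4}=(1+O(\kappa))e^{-\kappa\langle r\rangle/4}$, comparison gives

$$
\|\eta\|_*\le C(\|w\|_*+\|\phi\|_*).
$$

Integrate the equation for $\phi$ from the origin when $r\le1/\kappa$, and from infinity otherwise. This gives $\|\phi'\|_*\le C\beta\kappa^{-1}\|\eta\|_*$, and hence $\|\phi\|_*\le C\beta\kappa^{-2}\|\eta\|_*$. By (19),

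$$
\|\eta\|_*\le C\kappa^{-1/2},\qquad\|\phi\|_*\to0 .
$$

Put $\Psi=\chi h_1$, and test the equation for $\eta$ with $\rho\Psi$:

$$
J-I=\langle W\Psi,\rho\eta-w\rangle+\langle\rho\Psi,\phi\rangle-\tfrac12\langle\rho\eta,\mathcal A\Psi\rangle .
$$

By Lemma 4, the first term is $O(\kappa^{-1}|\ln\kappa|)$ and the second is $o(\kappa^{-2})$. For $h=h_1$ or $h=\chi$, the equation and one integration give

$$
|\Delta_0h|\le C\kappa^{-1/4}\left(\langle r\rangle^{-2}+\kappa^2\right)e^{\kappa r/20},\qquad
|h'|\le C\kappa^{-1/4}\left(r^{-1}\ln\langle r\rangle+\kappa^2r\right)e^{\kappa r/20}.
$$

Since $\mathcal A=-\Delta_0-2pr^{-1}\partial_r$, the third term is $O(\kappa^{-1}|\ln\kappa|^3)$. Thus $J-I=o(\kappa^{-2})$, and (15) gives $J/I\to1$. ∎

## IV. Conclusion

The three excited families computed in Ref. [3] belong to an infinite sequence that exists at every dispersion ratio. Near the linear limit they are unstable for all but countably many $D$, with growth rate (6). In the infinite plane, a stability window therefore cannot reach the linear limit over an open set of parameters.

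Stable excited states nevertheless exist without a trap. The negative-energy mode of the one-ring complex can emit both sound and bright radiation, and tuning $D$ and $g$ closes both channels exactly.

These conclusions have limits. Theorems 2 and 3 concern small bright amplitudes, and the stability proved is spectral, not nonlinear. The sign of $g_*$ is determined only for small $\sigma$, and we have not decided whether the finite exceptional set is empty or contains $\sigma=1$. For exactly equal couplings, $\sigma=g=1$, we have proved that the coefficient in (6) for the one-ring state vanishes at some $D_*>1$, but we do not claim stability there. Natural next steps are to continue the stable states to large amplitude and to treat bright components that carry vorticity.

## References

[1] B. P. Anderson, P. C. Haljan, C. E. Wieman and E. A. Cornell, Phys. Rev. Lett. **85**, 2857 (2000).

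[2] K. J. H. Law, P. G. Kevrekidis and L. S. Tuckerman, Phys. Rev. Lett. **105**, 160405 (2010).

[3] E. G. Charalampidis, P. G. Kevrekidis, D. J. Frantzeskakis and B. A. Malomed, arXiv:1512.07693.

[4] Y. Nishida and D. T. Son, arXiv:cond-mat/0512628.

[5] J. E. H. Braz and H. Terças, arXiv:1910.08434.

[6] S. Cuccagna, D. Pelinovsky and V. Vougalter, Comm. Pure Appl. Math. **58**, 1 (2005).

[7] S. Agmon, I. Herbst and S. Maad Sasane, J. Funct. Anal. **261**, 451 (2011).

[8] C. Collot, P. Germain and E. Pacherie, arXiv:2503.02953.

[9] J. Lührmann, W. Schlag and S. Shahshahani, arXiv:2503.07345.

[10] X. Chen, C. M. Elliott and Q. Tang, Proc. Roy. Soc. Edinburgh A **124**, 1075 (1994); R.-M. Hervé and M. Hervé, Ann. Inst. H. Poincaré Anal. Non Linéaire **11**, 427 (1994).

[11] M. G. Crandall and P. H. Rabinowitz, J. Funct. Anal. **8**, 321 (1971).

[12] S. Agmon, Ann. Scuola Norm. Sup. Pisa **2**, 151 (1975).

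[13] L. P. Pitaevskii and A. Rosch, Phys. Rev. A **55**, R853 (1997).

[14] G. N. Watson, *A Treatise on the Theory of Bessel Functions*, 2nd ed. (Cambridge University Press, 1944), §13.71.

[15] P. H. Rabinowitz, J. Funct. Anal. **7**, 487 (1971).

[16] H. Brezis and L. Oswald, Nonlinear Anal. **10**, 55 (1986).

[17] B. Simon, Ann. Inst. H. Poincaré A **38**, 295 (1983).

[18] P. Mironescu, J. Funct. Anal. **130**, 334 (1995); M. del Pino, P. Felmer and M. Kowalczyk, Int. Math. Res. Not. **2004**, 1511.
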